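# The complete blow-up formula for spin polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth simply connected 4-manifold with $b^+>0$. We express the spin polynomials of $X\#\overline{CP^2}$ through those of $X$, for every $Spin^{\mathbb C}$ structure on the new summand and every power of the exceptional class. The answer is a sigma function of an elliptic curve with a marked point. As an application, the invariants of $X$ can be recovered from those of its blow-up in any $Spin^{\mathbb C}$ structure.

## §0. Introduction

The spin polynomials of Pidstrigach and Tyurin ([PT], [T]) count instantons which carry a harmonic spinor. They depend on a class $\Lambda$, the sum of the $Spin^{\mathbb C}$ structure and the first Chern class of the bundle. Let $e$ be the exceptional class of $\hat X=X\#\overline{CP^2}$. Pidstrigach [P] computed the polynomial of $\hat X$ for the class $\Lambda+ke$, with $e$ inserted $j$ times, when $(k,j)$ is $(\pm1,0)$, $(\pm2,0)$ or $(0,1)$. From this he deduced the Van de Ven conjecture, which was also proved in [FQ]. Here we treat all pairs $(k,j)$.

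The answer involves Donaldson's point class $x$ and the hyperplane class $h$ of the projectivised space of harmonic spinors. Let $\wp,\zeta,\sigma$ be the Weierstrass functions of the curve
$$Y^2=4y^3-4xy^2+4hy+1,\qquad y=\wp+x/3,\quad Y=\wp'.\tag{0.1}$$
Let $P$ be the point with $y=0$, $Y=-1$, and put
$$F_k(t)=\exp\Big(-\frac{xt^2}{6}+k\zeta(P)t\Big)\frac{\sigma(kP-t)}{\sigma(P)^{k^2}}.\tag{0.2}$$
The Taylor coefficients of $F_k$ are polynomials in $x$ and $h$. The Theorem at the end of §1 says that **inserting $\exp(te)$ on $\hat X$, for the class $\Lambda+ke$, is the same as inserting $F_k(t)$ on $X$.** One has $F_{-k}(t)=-F_k(-t)$ and
$$\begin{aligned}F_0&=-t+\tfrac x6t^3+\cdots,& F_1&=1-\tfrac16t^3-\tfrac h{12}t^4+\cdots,\\ F_2&=1+ht-\tfrac x2t^2+\cdots,& F_3&=-(x+h^2)+t+\cdots.\end{aligned}\tag{0.3}$$
The formulas of [P] are the leading terms of $F_0$, $F_{\pm1}$ and $F_{\pm2}$. We also drop the assumption made there that the Dirac index is non-positive.

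The model for this result is the formula of Fintushel and Stern [FS] for Donaldson polynomials. We use their idea of obtaining a differential equation from a $(-2)$-sphere in the double blow-up. Their formula does not give ours: the general relation between spin and Donaldson polynomials is left as a conjecture in [L].

The curve (0.1) is the Seiberg–Witten curve of the theory with one fundamental matter field. Göttsche, Nakajima and Yoshioka [GNY] derived it, with a sigma function blow-up formula, for equivariant integrals over framed sheaves on the plane. For virtual integrals on projective surfaces there are the blow-up theorem of Kuhn and Tanaka [KT] and the conjectures of Göttsche [G]. Formulas of this shape, and their relation to the Toda lattice, were predicted in physics ([MW], [MaM]). Our result concerns smooth manifolds, where we know of no formula for spin polynomials beyond those of [P].

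The proof needs embedded spheres. We do not obtain the full formula for connected sums with other negative definite manifolds.

## §1. Blow-up formulas

We first fix notation. Let $X$ be a closed, oriented, simply connected smooth 4-manifold with $b^+\ge1$ and with an orientation of $H^2_+$. We identify $H_2$ with $H^2$. Let $C$ be a $Spin^{\mathbb C}$ structure with spinor bundles $W^\pm$. Let $E$ be a $U(2)$-bundle with $c_1(E)=w$ and charge $\kappa=c_2(E)-w^2/4$, and put $\Lambda=C+w$. Until the last step of the proof of the Theorem we assume $w\not\equiv0\pmod 2$, so that $\operatorname{ad}E$ has no flat connection.

We fix connections on $\det E$ and $\det W^+$, and use gauge transformations of determinant one. An *instanton* is a connection on $E$, with the given determinant, which is anti-self-dual on $\operatorname{ad}E$. The moduli space $M_\kappa$ of instantons is oriented by $w$ as in [FS].

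If $b^+>1$, generic metrics and generic paths of metrics have no reducible instantons. If $b^+=1$, we fix a metric $g$ whose self-dual harmonic form $\omega$ is orthogonal to no non-zero integral class. On $X$ and its blow-ups we then use only metrics which are close to $g$ outside a small ball containing the centres of blow-up. These form a convex set.

For bounded $\kappa$, such metrics have no reducible instantons. Indeed, $\omega$ is cohomologous to an $L^2$-close form which vanishes on the ball, and this form has small anti-self-dual part for all these metrics. A reducible instanton would therefore give a class $\xi\in H^2(X;\mathbb Z)$ with $\xi\equiv w \pmod 2$, with $-\xi^2\le4\kappa$, and with $\xi\cdot\omega$ as small as we please. But only finitely many classes satisfy $-\xi^2\le4\kappa$ and $|\xi\cdot\omega|\le1$. Each coefficient in the identities below involves finitely many charges, so this convention can be iterated.

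We use Dirac operators $D_A:\Gamma(W^+\otimes E)\to\Gamma(W^-\otimes E)$ of the form
$$D_As=\sum_i\rho(\theta^i+\gamma\theta^i)\nabla_{A,i}s+\vartheta s .$$
Here $\rho$ is Clifford multiplication, $\theta^i$ is an orthonormal coframe, $\gamma$ is a small endomorphism of $T^*X$, and $\vartheta$ is a section of $\operatorname{Hom}(W^+,W^-)$. The complex index is $(\Lambda^2-\operatorname{sign}X)/4-\kappa$, and it may have either sign.

**Definition.** The moduli space of pairs $\mathcal P_\kappa$ consists of the gauge classes of pairs $(A,[s])$, where $A$ is an instanton and $[s]\in\mathbb P(\ker D_A)$. Its expected dimension is
$$6\kappa+\tfrac12(\Lambda^2-\operatorname{sign}X)-3(1+b^+)-2.\tag{1.1}$$

For a compact connected domain $U\subset X$, let $\mathcal C(U)$ be the Hilbert manifold of gauge classes of pairs $(A,[s])$ on $U$, with $A$ irreducible and $s\ne0$. No equations are imposed. The universal bundle twisted by $\mathcal O(1)$ is a $U(2)$-bundle $\mathbb E$ on $\mathcal C(U)\times U$. For $q\in U$ and $\alpha\in H_2(U)$ put
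$$h=\tfrac12c_1(\mathbb E_q),\qquad x=c_2(\mathbb E_q)-h^2,\qquad \mu(\alpha)=\big(c_2(\mathbb E)-\tfrac14c_1(\mathbb E)^2\big)/\alpha .$$
Then $x$ and $\mu(\alpha)$ are Donaldson's classes. Let $\mathbb A(X)=\operatorname{Sym}(H_2(X;\mathbb Q))[x,h]$, where $\alpha$ stands for $\mu(\alpha)$.

This algebra is generated by $2\mu(\alpha)$, $2h$ and $x+h^2$. Each generator is the Euler class of a complex vector bundle over some $\mathcal C(U)$, where $U$ is a neighbourhood of a surface or a ball. We call the vanishing of a section of such a bundle a *condition* with support $U$. It has codimension 2 or 4.

For a monomial $z$ in the generators, choose corresponding conditions so that those whose supports contain any given point have total codimension at most 4. Let $Z(z)\subset\mathcal P_\kappa$ be the set where they all hold.

**Lemma 1.1.** *For generic choices, $\mathcal P_\kappa$ and $Z(z)$ are oriented manifolds of the expected dimension. It suffices to vary the metric, $\gamma$ and $\vartheta$ in a given non-empty open set.*

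*Every sequence in $Z(z)$ has a subsequence which converges, away from bubble points of total multiplicity $l$, to a point of $\mathcal P_{\kappa-l}$. The limit satisfies all conditions whose supports contain no bubble point. Hence it lies in one of finitely many manifolds of dimension at most $\dim Z(z)-2l$.*

*Proof.* For $M_\kappa$ we use the generic metrics theorem [DK, §4.3]. An irreducible instanton on a simply connected manifold is irreducible on every open set [DK, Lemma 4.3.21]. The operators $D_A$ and $D_A^*$ have unique continuation, since their composites have scalar symbol. In particular, pairs restrict to $\mathcal C(U)$.

For the Dirac equation we follow Feehan [F]. Suppose that $\psi\ne0$ is orthogonal to all variations of $D_As$ in $s$, $\vartheta$ and $\gamma$. Then $D_A^*\psi=0$, so $s$ and $\psi$ are both nowhere zero on some part of the given open set.

Varying $\vartheta$ shows that the components of $s$ and of $\psi$ span orthogonal subspaces of $E$ there. So locally $s=s_0\otimes u$ and $\psi=\psi_0\otimes v$, with $u,v$ a unitary frame. Varying $\gamma$ gives
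$$\operatorname{Re}\big(\langle\nabla_iu,v\rangle\langle\rho(\theta)s_0,\psi_0\rangle\big)=0$$
for all $i$ and all real covectors $\theta$. Since $\rho(T^*X)s_0=W^-$, we get $\langle\nabla_iu,v\rangle=0$. Thus $A$ is locally reducible, a contradiction.

The Sard–Smale theorem now gives transversality for $\mathcal P_\kappa$, and generic sections give it for $Z(z)$. The orientation comes from that of $M_\kappa$ and the complex structures.

The trace-free curvature of an instanton does not enter the Weitzenböck formula on $W^+\otimes E$. As $\gamma$ is small, this gives $\|\nabla_As\|_{L^2}\le \mathrm{const}\,\|s\|_{L^2}$ on $\ker D_A$, uniformly in $A$. By the Kato and Sobolev inequalities, spinors of unit $L^2$ norm are bounded in $L^4$. Their $L^2$ mass therefore cannot concentrate at the bubble points of an Uhlenbeck limit.

So a subsequence converges to a non-zero solution of finite $L^2_1$ norm, which extends over the bubble points. Finally, (1.1) drops by $6l$, while conditions of total codimension at most $4l$ are lost. ∎

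**Lemma 1.2.** (a) *Let $d=\dim Z(z)\le4$. Suppose that at each point of $U$ the supports have total codimension at most $4-d$. Then $Z(z)$ defines a linear form $y\mapsto\langle y,Z(z)\rangle$ on $H^d(\mathcal C(U);\mathbb Q)$. On the Euler class of a bundle, this form counts the zeros on $Z(z)$ of a generic section.*

(b) *If $d=0$, then $Z(z)$ is finite. Its signed count is independent of the choices and extends to a linear form $\Gamma_X^{C,w}$ on $\mathbb A(X)$, which is zero in degrees not of the form (1.1). In (a), $\Gamma^{C,w}_X(zy)=\langle y,Z(z)\rangle$ whenever $y$ is a polynomial of degree $d$ in the generators carried by $U$.*

*Proof.* (a) A bubble in $U$ would put the limit in a manifold of dimension at most $d-6l+(4-d)+4(l-1)<0$. So there is none, and the image of $Z(z)$ in $\mathcal C(U)$ has compact closure.

Let $K$ be the compact set of limits of sequences which diverge in $Z(z)$. It is covered by smooth images of manifolds of dimension at most $d-2$; in other words, $Z(z)$ is a pseudocycle. The Čech cohomology of $K$ vanishes in degrees $d-1$ and $d$. Hence $y$ lifts uniquely to a class on the closure relative to $K$, and this class can be integrated over $Z(z)$. For an Euler class, the lift is given by any section without zeros on $K$.

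(b) The bound $d-2l<0$ gives finiteness. The same bound with $d=1$ shows that a generic path of choices gives a compact cobordism.

To change a support, or to check additivity in $\alpha$, remove one condition and apply (a) to the rest. If the removed condition has codimension 2, take for $U$ the complement of small balls around the places where the total codimension is 4. This $U$ carries all of $H_2(X)$. If it has codimension 4, take the complement of a neighbourhood of the remaining supports. The last assertion follows from (a). ∎

When the index is non-positive and $z$ is a product of surfaces, $\Gamma^{C,w}_X(z)$ is the spin polynomial of [T] and [P], with $p_1=-4\kappa$. Tensoring $E$ with a line bundle of class $\ell$ gives
$$\Gamma_X^{C-2\ell,\,w+2\ell}=(-1)^{\ell^2}\Gamma_X^{C,w},\tag{1.2}$$
the sign being the change of orientation of $M_\kappa$.

We shall stretch necks in decompositions $X_0\cup N$. Here $N$ is either a ball $N_0$, or the disc bundle $N_m$ of Euler number $-m$ over a sphere, with $m=1,2$. The class of the sphere is written $e$ for $m=1$ and $\tau$ for $m=2$.

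On $N_0$ take a rotationally symmetric metric of positive scalar curvature with a cylindrical end. On $N_m$ take
$$dr^2+\tanh^2(mr)\,\eta_3^2+\eta_1^2+\eta_2^2,$$
where the $\eta_i$ form the standard coframe of the unit 3-sphere. This is conformal to the Burns metric for $m=1$ and to the Eguchi–Hanson metric for $m=2$. So its self-dual Weyl curvature vanishes, and its scalar curvature is at least 6. We make it exactly cylindrical far along the end, by a change which is small in $C^2$.

On $\det W^+\otimes\det E$ choose a connection over $N$ which is flat on the end and whose curvature has very small self-dual part. One is obtained by cutting off the anti-self-dual harmonic representative far along the end. The perturbations $\gamma,\vartheta$ will vanish on $N$ and on the neck.

For a bundle of charge $\kappa_N$ on $N$ put $\delta(\kappa_N)=8\kappa_N+2\operatorname{ind}D$. Here $8\kappa_N$ is the dimension of the moduli space of instantons framed at infinity. Adding one to the charge raises $\delta$ by 6.

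**Lemma 1.3.** *All instantons on $N$ are regular. There is $c>0$ such that, for every instanton and every spinor $s$ supported on $N$ and the neck,*
$$\|D_As\|^2\ge\|\nabla_As\|^2+c\|s\|^2.\tag{1.3}$$
*In the cases we need, $\delta$ takes the following values.*

| case | $N$ | $C$ and $w$ on $N$ | $\kappa_N$ | $\delta(\kappa_N)$ |
|---|---|---|---|---|
| (i) | $N_0$, or $N_1$ | trivial, or $C=e,\ w=0$ | $0,1,\dots$ | $0,6,\dots$ |
| (ii) | $N_1$ | $C=e,\ w=e$ | $\frac14,\frac54,\dots$ | $0,6,\dots$ |
| (iii) | $N_2$ | $C\cdot\tau=0,\ w\cdot\tau=0$ | $0,\frac12,1,\dots$ | $0,4,6,\dots$ |
| (iv) | $N_2$ | $C\cdot\tau=0,\ w\cdot\tau=-2$ | $0,\frac12,1,\dots$ | $0,2,6,\dots$ |

*Proof.* Regularity and (1.3) follow from the Weitzenböck formulas for $d_A^+(d_A^+)^*$ (see [AHS]) and for $D_A^*D_A$. Their curvature terms are uniformly positive.

It remains to compute indices for split bundles. On $N_1$ the $Spin^{\mathbb C}$ structure $je$ has index $(1-j^2)/8$. This gives (i). It also gives (ii), where the two summands have classes $3e$ and $e$.

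On $N_2$ let $i(r)$ be the index of the spin Dirac operator twisted by the line bundle of degree $r$. Then $i(r)=i(-r)$, and $i(r)\le0$ by the Weitzenböck formula. The manifold $\overline{CP^2}\#\overline{CP^2}$ is a union of two copies of $N_2$, around spheres in the classes $e_1-e_2$ and $e_1+e_2$. Its $Spin^{\mathbb C}$ structure $e_1+e_2$ has index zero, so $i(0)+i(-1)=0$. Hence $i(0)=i(\pm1)=0$, and excision gives $i(-2)=i(0)-1=-1$.

For charges $0$ and $\frac12$, the summands of $E$ have degrees $(0,0)$ and $(1,-1)$ in case (iii). They have degrees $(-1,-1)$ and $(-2,0)$ in case (iv). This gives the last two rows. ∎

In case (ii) the irreducible instantons of charge $\frac14$ have expected dimension $-1$. So there is a single instanton of that charge, which is reducible, and its framed orbit is a 2-sphere. In cases (iii) and (iv) the instantons of charge $\frac12$ consist of one reducible and a 1-manifold of irreducibles.

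Suppose that $A_N$ is one of these reducibles, on $L_1\oplus L_2$. Over its orbit the universal bundle splits. Write $h+a$ and $h-a$ for the Chern classes of the two summands at a point of $N$. The definitions give, for the class $S$ of the sphere,
$$x=-a^2,\qquad \mu(S)=-\big((c_1(L_1)-c_1(L_2))\cdot S\big)\,a.\tag{1.4}$$
In cases (ii) and (iv), $\operatorname{coker}D_{A_N}$ is a line lying in one summand, which we call $L_1$. Thus $c_1(L_1)=e$ in case (ii), and $L_1$ has degree $-2$ in case (iv). The cokernel bundle over the orbit has Chern class $a$, and
$$\mu(e)=a\ \text{ in case (ii)},\qquad \mu(\tau)=2a\ \text{ in case (iv)}.\tag{1.5}$$

Now let $X_0$ be simply connected, with $b^+(X_0)>0$ and $w\not\equiv0$ on $X_0$. Join $X_0$ to $N$ by a neck of length $T$, where $T$ runs through a fixed sequence tending to infinity. By Lemma 1.1, the choices on $X_0$ can be made generic for all these closed manifolds, and also for $X_0$ with a cylindrical end. The flat limits on $\partial N$ are central and non-degenerate, and the Dirac operators on $\partial N$ are invertible.

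We use three standard facts ([D, §§3.3, 4.4, 5.1]).

**(A)** As $T\to\infty$, a sequence of instantons has a subsequence converging on $X_0$ and on $N$ away from bubble points. The remaining charge is carried by the bubbles and by instantons on the cylinder. Indices add across the neck.

**(B)** Let $A_0$ be a regular irreducible instanton on $X_0$, and $A_N$ a regular instanton on $N$ with the same flat limit. Let $B_0$ be a small neighbourhood of $A_0$ in its moduli space. Let $B_N$ be a small invariant neighbourhood of the orbit of $A_N$ in the framed moduli space. For large $T$, glueing identifies $B_0\times B_N$ with an open subset of $M_\kappa$. Every sequence converging to $(A_0,A_N)$ without loss of charge eventually lies in this subset. On compact sets, the glued connections converge to the given ones, uniformly in the parameters.

**(C)** Suppose that the Dirac operators on the two pieces are surjective modulo finite-dimensional spaces of compactly supported spinors. Then the same holds on the glued manifold for large $T$. Its solution space is the sum of the two solution spaces, by an isomorphism which converges to the identity on compact sets. This is uniform in compact families.

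**Lemma 1.4.** *Let $z$ be supported in $X_0$, let $d=\dim Z(z)$, and take a sequence of points of $Z(z)$ with $T\to\infty$. A subsequence converges on $X_0$, away from bubbles of total multiplicity $l$, to a pair with non-zero spinor. If $\kappa_N$ is all the charge which does not remain on $X_0$, then*
$$\delta(\kappa_N)+2l\le d.\tag{1.6}$$
*If $d\le4$, every bubble point lies in a support of $z$.*

*Proof.* Normalise $\|s\|_{L^2}=1$. Let $\beta$ be a cut-off function which is zero on the compact part of $X_0$, rises along the first $L$ units of the neck with $|d\beta|\le 1/L$, and is 1 beyond. By (1.3), $\sqrt c\,\|\beta s\|\le1/L$. So no mass escapes from $X_0$, and the proof of Lemma 1.1 gives a non-zero limit.

By (A), the limit lies in a moduli space of pairs on $X_0$ of dimension $\dim\mathcal P_\kappa-\delta(\kappa_N)-6l$. It satisfies all the conditions except some of total codimension at most $4l$. This gives (1.6).

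A bubble on $X_0$ outside the supports destroys no condition, so it forces $d\ge 6$. A bubble elsewhere forces $\delta(\kappa_N)\ge6$. ∎

**Lemma 1.5.** (a) *For $z\in\mathbb A(X)$,*
$$\Gamma_{\hat X}^{C+e,\,w}(z)=\Gamma_{\hat X}^{C+e,\,w+e}(z)=\Gamma_X^{C,w}(z).$$

(b) *On $\tilde X=X\#2\overline{CP^2}$ put $\tau=e_1-e_2$ and $\tilde C=C+e_1+e_2$. Let $\tilde w$ be the sum of $w$ and a multiple of $e_1+e_2$. If $z$ is a polynomial in $e_1+e_2$ with coefficients in $\mathbb A(X)$, then*
$$\Gamma_{\tilde X}^{\tilde C,\tilde w}(z\tau^2)=2\,\Gamma_{\tilde X}^{\tilde C,\tilde w+\tau}(z),\qquad \Gamma_{\tilde X}^{\tilde C,\tilde w+\tau}(z\tau)=\Gamma_{\tilde X}^{\tilde C,\tilde w}(z).$$

*Proof.* In (a), $X_0$ is $X$ minus a ball. In (b), it is the complement of a neighbourhood of a sphere in the class $\tau$, which is the connected sum of $X$ with a copy of $N_2$. In both cases $z$ is supported in $X_0$. Let $j\in\{0,1,2\}$ be the number of insertions of $\tau$ in the term considered, so that $d=2j$.

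*The limits.* If $j=0$, then (1.6) gives $l=0$, and $\kappa_N$ has its least value. The limit $A_N$ on $N$ is projectively flat, except in case (ii), where it is the reducible.

If $j>0$, represent $\mu(\tau)$ by the determinant line bundle of the Dirac operator on the sphere, coupled to $E\otimes(\det E)^{-1/2}$. Its canonical section is defined for all connections and is non-zero at the projectively flat one. Take $j$ generic equivariant perturbations $f_1,\dots,f_j$ of this section. They vanish at the reducible of charge $\frac12$, because its stabiliser acts non-trivially on the fibre. They have no zeros on the 1-manifold of irreducibles of that charge.

By (1.6), $\kappa_N\le\frac12$. The condition $f_1=0$ excludes a projectively flat limit on $N$. Hence $\kappa_N=\frac12$ and $A_N$ is the reducible. The table then shows that $\delta(\kappa_N)=d$, so $l=0$.

Thus in every case no charge is lost, and the limit on $X_0$ lies in a regular zero-dimensional space $Z_0$. This space is finite: a bubble lowers its dimension, and so does loss of charge along the end, since $\delta$ is strictly increasing.

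The two sides of each identity give the same $Z_0$. In (b) this is because the degrees $(1,-1)$ and $(-1,-1)$ have the same flat limit, and so do $(-2,0)$ and $(0,0)$.

*The count.* Fix $(A_0,[s_0])\in Z_0$ and apply (B). Choose a finite-dimensional space $\Theta_0$ of compactly supported spinors on $X_0$ spanning the cokernels over $B_0$. The solutions of $D_As\in\Theta_0$ form a vector bundle $V$ over $B_0$. On $N$ the kernels vanish by (1.3). So the cokernels form a bundle $\Theta_N$ over $B_N$, which we represent by compactly supported spinors.

By (C), the solutions of $D_As\in\Theta_0\oplus\Theta_N$ on the glued manifold are identified with $V$. The points to be counted are therefore the zeros of a section of a finite rank bundle over $\mathbb P(V)\times B_N$.

As $T\to\infty$, this section converges uniformly to the direct sum of the section defining $Z_0$, the zero section of $\Theta_N\otimes\mathcal O(1)$, and $f_1,\dots,f_j$. The zero set of the limit is $\{(A_0,[s_0])\}\times\Omega$, where $\Omega$ is the orbit of $A_N$. It is compact. By homotopy invariance, the contribution of $(A_0,[s_0])$ is its sign times
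$$\int_{B_N}\mu(\tau)^j\,c_{\rm top}(\Theta_N).\tag{1.7}$$
For $j>0$, the first factor $\mu(\tau)$ is supported on $\Omega$ by means of $f_1$.

Orient $Z_0$ by the projectively flat filling, for which (1.7) is 1. The other filling then orients $B_N$. By excision this orientation is independent of $X_0$, and it is the one occurring for Donaldson invariants. For those, Fintushel and Stern prove ([FS, Theorem 2.2 and Lemma 2.3])
$$D^w_{\hat X}(z)=D_{\hat X}^{w+e}(ze)=D_X^w(z),\qquad D^{w}(z\tau^2)=2D^{w+\tau}(z)\quad(w\cdot\tau\text{ even}),$$
and $D^{w+2\tau}=D^w$. So the two flat fillings in case (i) give the same orientation. Moreover $\int_\Omega\mu(e)=1$ in case (ii), and $\int_{B_N}\mu(\tau)^2=2$ in cases (iii) and (iv).

We can now evaluate (1.7) using (1.5). In case (ii) it is $\int_\Omega a=1$. In case (iii) we have $\Theta_N=0$, and it is 2. In case (iv) we have $c_1(\Theta_N)=\frac12\mu(\tau)$ on $\Omega$, and it is 1. ∎

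The next lemma brings in $h$ and $x$. Here the relevant space on $X_0$ has positive dimension and need not be compact. So we prove that certain counts vanish instead of glueing.

**Lemma 1.6.** *For $z\in\mathbb A(X)$,*
$$\Gamma_{\hat X}^{C+e,\,w+e}(ze)=\Gamma_X^{C,w}(zh),\qquad \Gamma_{\hat X}^{C+e,\,w+e}(ze^2)=-\Gamma_X^{C,w}(zx).$$

*Proof.* By Lemma 1.5(a), it suffices to show that $\Gamma_{\hat X}^{C+e,w+e}$ vanishes on $z(h-e)$ and on $z(e^2+x)$. We are in case (ii), and $Z=Z(z)$ has dimension $d=2$ or $d=4$ respectively. Let $U\subset\hat X$ be the complement of a neighbourhood of the supports of $z$. By Lemma 1.4, $\kappa_N=\frac14$. So all connections in $Z$ converge on $N$ to the reducible $A_N$ as $T\to\infty$.

Fix a large compact domain $U_N\subset N$ and a small neighbourhood $\mathcal U$ of the gauge class of $A_N|_{U_N}$. A connection in $\mathcal U$ has a Coulomb gauge relative to $A_N$, unique up to the stabiliser of $A_N$. It therefore determines a gauge-equivariant splitting $E=L_1\oplus L_2$ over $U_N$.

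Let $\mathcal C'\subset\mathcal C(U)$ be the open set defined by $\mathcal U$. Over $\mathcal C'\times U_N$ we get
$$\mathbb E=(\mathcal L_1\boxtimes L_1)\oplus(\mathcal L_2\boxtimes L_2),\qquad c_1(\mathcal L_1)=h+a,\quad c_1(\mathcal L_2)=h-a.$$
As in (1.4), $\mu(e)=a$ and $x=-a^2$ in $H^*(\mathcal C';\mathbb Q)$. For large $T$ the closure of the image of $Z$ lies in $\mathcal C'$. Lemma 1.2 now gives the vanishing on $z(e^2+x)$.

Let $d=2$. We must show that $\langle c_1(\mathcal L_2),Z\rangle=0$. Cut off a generator of $\ker D_{A_N}^*$ to obtain a section $\varphi$ of $W^-\otimes L_1$, supported in $U_N$ and of unit norm. Taking $U_N$ large and then $\mathcal U$ small, we have $\|D_A^*\varphi\|\le\sqrt c/2$ for all $A\in\mathcal U$ in Coulomb gauge.

Let $Z'$ be the space of pairs satisfying the conditions $z$, where $A$ is an instanton restricting into $\mathcal U$ and
$$D_As\in\mathbb C\varphi .$$
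For such pairs
$$\|D_As\|=|\langle s,D_A^*\varphi\rangle|\le\tfrac12\sqrt c\,\|s\|_{L^2(U_N)}.$$
This term can be absorbed in (1.3). So the proof of Lemma 1.4 applies to $Z'$, with the same limits on $X_0$ and the same inequality (1.6), in which still $d=2$. Hence, for large $T$, $Z'$ stays away from the boundary of $\mathcal U$ and has no bubbling in $U$.

The transversality argument of Lemma 1.1, carried out on $X_0$, also applies to $Z'$ and to its analogues of lower charge. Thus $Z'$ is a 4-dimensional pseudocycle in $\mathcal C'$.

The function $\langle D_As,\varphi\rangle$ defines a section of $\mathcal L_1$ over $\mathcal C'$ which cuts out $Z$ transversally in $Z'$. Its zeros on the limit set of $Z'$ come from manifolds of dimension at most 0, so a generic section of $\mathcal L_2$ does not vanish at them. Therefore
$$\langle c_1(\mathcal L_2),Z\rangle=\langle c_1(\mathcal L_1)c_1(\mathcal L_2),Z'\rangle=\langle c_2(\mathbb E_q),Z'\rangle .$$
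Since $U$ is connected, we may move $q$ into $X_0$ and represent $c_2(\mathbb E_q)$ by a generic condition on a ball there. Adding this condition to $z$ replaces $d=2$ by $d=-2$ in (1.6), which is impossible. So for large $T$ no point of $Z'$ satisfies it, and the number is zero. ∎

We turn to the functions (0.2). The curve (0.1) has
$$g_2=\tfrac43x^2-4h,\qquad g_3=\tfrac8{27}x^3-\tfrac43xh-1,$$
and $\wp(P)=-x/3$, $\wp'(P)=-1$. At first $x$ and $h$ are complex numbers for which the curve is smooth.

**Lemma 1.7.** *The series $F_k$ lie in $\mathbb Q[x,h][[t]]$, have the expansions (0.3), and satisfy $F_{-k}(t)=-F_k(-t)$ and*
$$F_kF_k''-(F_k')^2=F_{k+1}F_{k-1},\qquad F_{k+1}'F_{k-1}-F_{k+1}F_{k-1}'=F_k^2.\tag{1.8}$$
*For every $k$, the polynomials $F_k(0)$ and $F_k'(0)$ generate the unit ideal of $\mathbb Q[x,h]$.*

*Proof.* The symmetry holds because $\sigma$ is odd. Put $u=kP-t$. The classical identity
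$$\wp(v)-\wp(u)=\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}$$
at $v=P$ gives
$$(\log F_k)''=\wp(P)-\wp(u)=F_{k+1}F_{k-1}/F_k^2.$$
Its logarithmic derivative in $v$ gives
$$\Big(\log\frac{F_{k+1}}{F_{k-1}}\Big)'=2\zeta(P)-\zeta(u+P)+\zeta(u-P)=\frac{-\wp'(P)}{\wp(P)-\wp(u)}=\frac{F_k^2}{F_{k+1}F_{k-1}}.$$
This proves (1.8).

The series $F_0=-e^{-xt^2/6}\sigma(t)$ has polynomial coefficients. Next, $F_1(0)=1$, $F_1'(0)=0$ and $(\log F_1)''=-y$, where $y=\wp(P-t)+x/3$ satisfies
$$y''=6y^2-4xy+2h,\qquad y(0)=0,\quad y'(0)=1.$$
So $F_1$ also has polynomial coefficients, and $y=t+ht^2-\frac23xt^3+\cdots$. The expansions (0.3) follow from this and (1.8).

Let $I_k$ be the ideal generated by $F_k(0)$ and $F_k'(0)$. Both $I_0$ and $I_1$ are the unit ideal. Assume that the remaining assertions hold for $k-1$ and $k$, and put $Q=F_kF_k''-(F_k')^2$. By (1.8),
$$F_{k-1}F_{k+1}=Q,\qquad 2F_{k-1}'F_{k+1}=Q'-F_k^2.$$
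Since $I_{k-1}$ is the unit ideal, $F_{k-1}$ and $F_{k-1}'$ generate the unit ideal of $\mathbb Q[x,h][[t]]$. Hence $F_{k+1}$ has polynomial coefficients.

Finally, evaluate (1.8) at $t=0$. A maximal ideal containing $I_{k+1}$ would contain $F_k(0)$ by the second equation, and then $F_k'(0)$ by the first. So $I_{k+1}$ is the unit ideal. ∎

If $w\equiv0\pmod2$ and $b^+>1$, we define $\Gamma_X^{C,w}(z)=\Gamma_{\hat X}^{C+e,w+e}(z)$, as Morgan and Mrowka [MM] do for Donaldson polynomials. By (1.2), the following statement covers every choice of $Spin^{\mathbb C}$ structure and first Chern class on $\hat X$.

**Theorem.** *Let $X$ be a closed, oriented, simply connected smooth 4-manifold with $b^+\ge1$. Let $C$ be a $Spin^{\mathbb C}$ structure and $w\in H^2(X;\mathbb Z)$. If $b^+=1$, assume $w\not\equiv0\pmod2$ and use the metrics specified at the start of this section. Then for all $k\in\mathbb Z$ and $z\in\mathbb A(X)$,*
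$$\Gamma_{X\#\overline{CP^2}}^{\,C+e,\ w+(k-1)e}\big(z\exp(te)\big)=\Gamma_X^{C,w}\big(z\,F_k(t)\big).$$

*Proof.* Assume first that $w\not\equiv0$. Write $\Gamma=\Gamma_X^{C,w}$, and let $\Phi_k(t)$ be the left side, viewed as a power series with coefficients in the $\mathbb Q[x,h]$-module of linear forms on $\mathbb A(X)$. Put $R_k=\Phi_k-F_k\Gamma$. We show that $R_k=0$ for all $X$ simultaneously.

The reflection in $e$ is induced by a diffeomorphism. Together with (1.2), this gives $\Phi_{-k}(t)=-\Phi_k(-t)$. Hence $R_{-k}(t)=-R_k(-t)$, and in particular $R_0$ is odd. Lemmas 1.5(a) and 1.6 give
$$R_1=O(t),\qquad R_2=O(t^3).$$

*The bilinear equations.* Let $\Phi_{k,l}(t_1,t_2)$ be the analogous series for the double blow-up, with $\exp(t_1e_1+t_2e_2)$ inserted. Lemma 1.5(b) says that, at $t_1=t_2=t$,
$$(\partial_1-\partial_2)^2\Phi_{k,k}=2\Phi_{k+1,k-1},\qquad(\partial_1-\partial_2)\Phi_{k+1,k-1}=\Phi_{k,k}.\tag{1.9}$$

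Call a coefficient of $R_k$ *known* if it has been shown to vanish for all $X$. Suppose that the coefficient of $t^i$ in $R_k$, or that of $t^j$ in $R_l$, is known. Apply this to the manifold $X\#\overline{CP^2}$. It follows that the coefficient of $t_1^it_2^j$ in $\Phi_{k,l}$ equals that in
$$F_k(t_1)F_l(t_2)\Gamma+R_k(t_1)F_l(t_2)+F_k(t_1)R_l(t_2).$$
Subtracting (1.8) from (1.9) therefore gives
$$F_kR_k''-2F_k'R_k'+F_k''R_k=F_{k+1}R_{k-1}+F_{k-1}R_{k+1},\tag{1.10}$$
$$F_{k-1}R_{k+1}'-F_{k-1}'R_{k+1}+F_{k+1}'R_{k-1}-F_{k+1}R_{k-1}'=2F_kR_k.\tag{1.11}$$
These hold in each order of $t$ for which every term of (1.9) has a known index.

*The cases $k=0,1,2$.* The constant term of (1.11) gives $R_0'(0)=0$ for $k=1$, and $R_1'(0)=0$ for $k=0$. So the following holds for $n=2$:
$$R_0=O(t^{n+1}),\qquad R_1=O(t^n),\qquad R_2=O(t^n).$$
Assume it for some $n\ge2$. Let $r_0,r_1,r_2$ be the coefficients of $t^{n+1},t^n,t^n$ in $R_0,R_1,R_2$ respectively.

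1. Take (1.10) with $k=1$, in order $t^{n-2}$. The terms of (1.9) have $i+j\le n$, so one index is known. We get $n(n-1)r_1=0$, so $r_1=0$.
2. Take (1.10) with $k=0$, in order $t^n$. On the left $i+j=n+2$, so one index is at most $n$ and is known. On the right all indices are known by step 1. We get $(n+1)(n-2)r_0=0$.
3. Take (1.11) with $k=1$, in order $t^n$. On the left $i+j=n+1$, so either the index in $R_0$ is at most $n$ or the index in $R_2$ is zero. On the right all indices are known. We get $(n-1)r_2+(n+1)r_0=0$.

If $n>2$, steps 2 and 3 give $r_0=r_2=0$. If $n=2$, then $r_2=0$ by Lemma 1.6, and step 3 gives $r_0=0$. By induction, $R_0=R_1=R_2=0$.

*All $k$.* Suppose that $R_{k-1}=R_k=0$. Then (1.10) and (1.11) hold in all orders, and become
$$F_{k-1}R_{k+1}=0,\qquad F_{k-1}R_{k+1}'=F_{k-1}'R_{k+1}.$$
Differentiating the first and using the second gives $F_{k-1}'R_{k+1}=0$. By Lemma 1.7, $F_{k-1}$ and $F_{k-1}'$ generate the unit ideal. Hence $R_{k+1}=0$. Negative $k$ follow by symmetry.

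*The case $w\equiv0$.* Blow up a second point and add its class $e_2$ to both $C$ and $w$. This changes neither side of the formula, by the definition above or by Lemma 1.5(a). The formula is then the one already proved, applied to $X\#\overline{CP^2}$ with the class $w+e_2$. ∎

**Remarks.**

1. If the constant term 1 in (0.1) is replaced by 0 and $h$ by 1, one obtains the curve of [FS]. The marked point becomes a point of order two, and $F_1$, $-F_0$ become their two blow-up series.

2. For $b^+=1$ and $w\equiv0$, the period points of the blow-up lie next to the wall $e^\perp$. This is why the case is excluded. If $\Lambda^2\le\operatorname{sign}X$, the wall is harmless, as observed in [P]. The reducibles concerned, including the flat connection, then have Dirac index at most zero on both summands. They carry no harmonic spinor for generic data or along generic paths, so they never occur as limits on $X_0$. In that range the direct definition of $\Gamma$ and the proof above apply.

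## §2. Application

Write $\hat\Gamma_k$ for the invariant of $\hat X$ in the Theorem. Setting $t=0$ gives the polynomials of $\hat X$ on classes coming from $X$.

**Corollary 2.1.** *For $z\in\mathbb A(X)$ one has $\hat\Gamma_k(z)=\Gamma_X^{C,w}(z\psi_k)$. Here $\psi_k\in\mathbb Z[x,h]$ is the $k$-th division polynomial of the curve*
$$\eta^2+\eta=y^3-xy^2+hy,$$
*evaluated at the point $(0,0)$. In particular $\psi_0=0$, $\psi_1=\psi_2=1$ and*
$$\psi_3=-(x+h^2),\qquad\psi_4=-2h(x+h^2)-1,\qquad\psi_5=(x+h^2)^3-2h(x+h^2)-1.$$

*Proof.* The substitution $2\eta+1=-Y$ identifies this curve with (0.1) and sends $(0,0)$ to $P$. Then $F_k(0)=\sigma(kP)/\sigma(P)^{k^2}$ is the classical expression for the division polynomial. ∎

The proof of the Van de Ven conjecture in [P] uses the fact that non-vanishing of a spin polynomial survives blowing up when $k=\pm1$. The same is true of the full invariant for every $k$.

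**Corollary 2.2.** *For each $k$ there are polynomials $a_k,b_k\in\mathbb Q[x,h]$, independent of $X$, such that*
$$\Gamma_X^{C,w}(z)=\hat\Gamma_k\big(z(a_k+b_ke)\big).$$
*Hence, for any $k_1,\dots,k_r$, the invariant of $X\#r\overline{CP^2}$ for the class $\Lambda+\sum k_ie_i$ determines that of $X$ and is determined by it. In particular, one vanishes identically if and only if the other does.*

*Proof.* By Lemma 1.7, choose $a_k$ and $b_k$ with $a_kF_k(0)+b_kF_k'(0)=1$. Apply the Theorem, and iterate it for several blow-ups. ∎

Finally, the classes $x$ and $h$, and the case of positive index, introduce no invariants beyond the original spin polynomials of the blow-ups.

**Corollary 2.3.** *Let $z$ be a product of classes in $H_2(X)$. For all large $r$, the number $(-1)^i\,\Gamma_X^{C,w}(zx^ih^j)$ is the value of a spin polynomial of $X\#r\overline{CP^2}$, in the sense of [T] and [P], on $z\,e_1^2\cdots e_i^2\,e_{i+1}\cdots e_{i+j}$.*

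*Proof.* Take $k=2$ at every blow-up, and use $F_2(0)=1$, $F_2'(0)=h$, $F_2''(0)=-x$. Each such blow-up raises the charge by $\frac14$ and lowers the Dirac index by one. So the index is non-positive for large $r$. ∎
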